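\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Limiting Dynamics of Non-reciprocally Coupled Spherical Spin Glasses by Gaussian Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
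We give a short proof of a theorem of Auffinger and Biswas on the Langevin dynamics of two non-reciprocally coupled soft spherical mixed $p$-spin glasses: the empirical correlation and integrated response functions converge, uniformly on finite time intervals, almost surely and in every $L^q$, to the unique solution of a system of Cugliandolo--Kurchan type. We treat the dynamics as an ordinary differential equation driven by a Gaussian input and integrate by parts once in that input. The response function appears as the normalized trace of the Jacobian of the flow. The proof needs no change of measure and no stochastic calculus, and it removes the concentration hypothesis on the initial law.
\end{abstract}

\section{Introduction}

When two disordered systems are coupled by forces that do not derive from a common energy, one may ask how much of their glassy behavior survives. Garcia Lorenzana et al.\ \cite{Lor} argued that two spherical Sherrington--Kirkpatrick models with an antisymmetric coupling still age, and oscillate as they do so. Auffinger and Biswas \cite{AB} confirmed this. Their main theorem, on which their long-time analysis rests, identifies the large-$N$ limit of the dynamics for every mixed $p$-spin interaction. The purpose of this paper is to give a short, self-contained proof of that theorem.

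Fix $m\geq 2$ and real numbers $a_1,\ldots,a_m$. For $x\in\R^N$, let
\begin{align*}
H_N(x)=\sum_{p=1}^m\frac{a_p}{p!}\sum_{1\leq i_1,\ldots,i_p\leq N}J_{i_1\ldots i_p}x_{i_1}\cdots x_{i_p}.
\end{align*}
The couplings are symmetric in their indices and otherwise independent. Each is a centered Gaussian of variance $N^{1-p}\prod_j l_j!$, where $l_j$ counts the occurrences of $j$ among $i_1,\ldots,i_p$. Thus
\begin{align*}
\E H_N(x)H_N(y)=N\xi\Big(\frac{x\cdot y}{N}\Big),\qquad \xi(r)=\sum_{p=1}^m\frac{a_p^2}{p!}r^p.
\end{align*}
The confining potential is a differentiable function $f$ on $[0,\infty)$ whose derivative is locally Lipschitz and satisfies, for some $\rho,\delta>0$,
\begin{align}\label{cond}
\inf_{r\geq0}\big(f'(r)-\rho r^{m/2+\delta-1}\big)>-\infty.
\end{align}
We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for the operator norm of a matrix. Given $\alpha,\beta>0$ and $T<\infty$, the pair $x=(x^1,x^2)\in\R^{2N}$ evolves on $[0,T]$ by
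\begin{align}\label{lan}
dx^a=\Big[\beta\nabla H_N(x^a)+\alpha\sum_{l=1,2}\Theta^{al}x^l-f'\Big(\frac{|x|^2}{2N}\Big)x^a\Big]dt+dB^a,\qquad \Theta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align}
Here $B=(B^1,B^2)$ is a standard Brownian motion in $\R^{2N}$, and $x(0)$, $J$, $B$ are independent. The observables are the $2\times2$ matrices with entries
\begin{align*}
C_N^{ab}(s,t)=\frac1N x^a(s)\cdot x^b(t),\qquad \chi_N^{ab}(s,t)=\frac1N x^a(s)\cdot B^b(t),
\end{align*}
together with $K_N(s)=C_N(s,s)$. We use two assumptions on the initial condition, the second only for convergence in $L^q$.

\begin{assump}\label{ass1}
There is a deterministic matrix $K(0)$ such that $K_N(0)\to K(0)$ almost surely.
\end{assump}

\begin{assump}\label{ass2}
For every $k\geq1$, $\sup_N\E\|K_N(0)\|^k<\infty$.
\end{assump}

\begin{remark}
Both follow from the hypotheses of \cite{AB}. There, $\P(\|K_N(0)-K(0)\|>\varepsilon)$ is assumed to decay exponentially in $N$, which gives Assumption \ref{ass1} by the Borel--Cantelli lemma. It is also assumed that $\E K_N(0)\to K(0)$, and that $1$-Lipschitz functions of $(x(0),J,B)$ have stretched exponential tails about their means, uniformly in $N$. Hence $|x(0)|$ has mean $O(\sqrt N)$ and bounded central moments of all orders, which gives Assumption \ref{ass2}. We make no other use of that concentration hypothesis. Nor do we need the exponential tightness of $K_N(0)$ or the polynomial upper bound on $f'$ imposed in \cite{AB}.
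\end{remark}

We now describe the limit. Let $\Pi_T=\{(s,t):0\leq t\leq s\leq T\}$. Consider continuous $2\times2$ matrix functions $C$ on $[0,T]^2$ and $R$ on $\Pi_T$, and set $R(s,t)=0$ for $t>s$ and $K(s)=C(s,s)$. Let $\xi'$ and $\xi''$ act entrywise, write $\odot$ for the entrywise product, and define
\begin{align*}
L(s)&=\alpha\Theta-f'\Big(\frac{\tr K(s)}{2}\Big)I_2,\qquad \Sigma(s,u)=\beta^2\xi''(C(s,u))\odot R(s,u),\\
D(s,t)&=L(s)C(s,t)+\int_0^s\Sigma(s,u)C(u,t)\,du+\beta^2\int_0^t\xi'(C(s,u))R(t,u)^\top du.
\end{align*}
The limiting equations are, for $s>t$,
\begin{align}
\partial_sC(s,t)&=D(s,t),\label{eqC}\\
K'(s)&=I_2+D(s,s)+D(s,s)^\top,\label{eqK}\\
\partial_sR(s,t)&=L(s)R(s,t)+\int_t^s\Sigma(s,u)R(u,t)\,du,\label{eqR}
\end{align}
with the conditions
\begin{align}\label{bc}
C(s,t)=C(t,s)^\top,\qquad R(s,s)=I_2,\qquad C(0,0)=K(0).
\end{align}
Expanding $D$ and using $\Theta^\top=-\Theta$ gives the system exactly as it is displayed in \cite[Theorem 1.3]{AB}. By the remark above, the following statement contains that theorem.

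\begin{theorem}\label{thm}
Suppose that \eqref{cond} and Assumption \ref{ass1} hold. Then \eqref{eqC}--\eqref{bc} has exactly one solution $(C,R,K)$. With $\chi(s,t)=\int_0^tR(s,u)\,du$, we have
\begin{align*}
\Delta_N\coloneqq\sup_{s,t\leq T}\big(\|C_N(s,t)-C(s,t)\|+\|\chi_N(s,t)-\chi(s,t)\|\big)\longrightarrow0
\end{align*}
almost surely. If Assumption \ref{ass2} holds as well, then $\Delta_N\to0$ in $L^q$ for every $1\leq q<\infty$.
\end{theorem}

For a single system, these equations are due to Crisanti, Horner and Sommers \cite{CHS} and to Cugliandolo and Kurchan \cite{CK}. Ben Arous, Dembo and Guionnet established the limit for quadratic Hamiltonians in \cite{BDG1} and for general mixtures in \cite{BDG2}. The proof in \cite{AB} extends the method of \cite{BDG2}. It computes the conditional law of the disorder given the trajectory by Girsanov's theorem, and uses It\^o calculus to close a system for four observables. The function $R$ is then recovered by inverting Volterra operators, and uniqueness is obtained through an expansion over binary trees. For related models with matrix disorder there are also proofs by time discretization and approximate message passing \cite{CCM,Fan}, and by the cavity method \cite{Dan}. In particular, Fan et al.\ \cite{Fan} identify the limiting response with a normalized trace of finite-$N$ linear responses, after first deriving the limit.

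We work with the finite-$N$ response from the start. Integrating by parts in the disorder produces the Jacobian of the flow, traced against matrices that are multiples of the identity up to a rank-one error. This gives the memory terms directly. The trace of the Jacobian enters them linearly, so we never have to show that it concentrates. Integration by parts against a Gaussian force is classical in physics as the Furutsu--Novikov formula \cite{Fur,Nov}, and combining it with concentration is a standard method in random matrix theory \cite{PS}. From \cite{BDG2,AB} we keep the choice of observables, the scheme of localized concentration, compactness and uniqueness, and the device of obtaining the equation for $R$ from the one for $\chi$. We do not use any of their results.

Section \ref{sec2} contains a pathwise bound on the solution and the concentration of $C_N$ and $\chi_N$. In Section \ref{sec3} we integrate by parts and obtain integral equations for the limit points. In Section \ref{sec4} we differentiate these equations, prove uniqueness, and deduce Theorem \ref{thm}. Replacing $a_p$ by $\beta a_p$, we take $\beta=1$ from now on. The letter $c$ denotes a positive constant that may depend on the model, $T$ and $K(0)$, but not on $N$, and that may change between occurrences.

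\section{Pathwise bounds and concentration}\label{sec2}

We rescale by setting $X=x/\sqrt N$ and $W=B/\sqrt N$. Let $g=(g_1,\ldots,g_d)$, with $d\leq mN^m$, list the independent couplings, each normalized to have variance $1/N$. Then
\begin{align}\label{cov}
H_g(y)\coloneqq\frac1NH_N(\sqrt Ny)=\sum_{k=1}^dg_kh_k(y),\qquad \sum_{k=1}^dh_k(y)h_k(z)=\xi(y\cdot z),
\end{align}
for deterministic polynomials $h_k$ on $\R^N$. Equation \eqref{lan} becomes
\begin{equation}\label{ode}
\begin{gathered}
X(s)=X(0)+W(s)+\int_0^sV(X(u))\,du,\\
V^a(X)=\nabla H_g(X^a)+\alpha\sum_l\Theta^{al}X^l-f'\big(|X|^2/2\big)X^a,
\end{gathered}
\end{equation}
and $C_N^{ab}(s,t)=X^a(s)\cdot X^b(t)$, $\chi_N^{ab}(s,t)=X^a(s)\cdot W^b(t)$.

We have $H_g(y)=\sum_p\frac{a_p}{p!}\cJ_p(y,\ldots,y)$, where $\cJ_p$ is the symmetric $p$-linear form with coefficients $N^{p/2-1}J_{i_1\ldots i_p}$. The Gaussian input $\omega=(g,W)$ takes values in the Banach space $\cE$ of pairs consisting of a vector in $\R^d$ and a continuous path in $\R^{2N}$ started at $0$, with norm
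\begin{align*}
\|\omega\|=\|g\|_*+\sup_{t\leq T}|W(t)|,\qquad \|g\|_*=\max_{p\leq m}\ \sup_{|u^1|,\ldots,|u^p|\leq1}|\cJ_p(u^1,\ldots,u^p)|.
\end{align*}

We use the Gaussian concentration inequality in the following form \cite[Section 4.5]{Bog}. Let a separable Banach space carry a centered Gaussian measure with Cameron--Martin norm $|\cdot|_{\rm CM}$. If $\Phi$ is continuous and $|\Phi(\omega+\zeta)-\Phi(\omega)|\leq\Lambda|\zeta|_{\rm CM}$ for all $\omega$ and all Cameron--Martin vectors $\zeta$, then $\P(|\Phi-\E\Phi|\geq r)\leq2e^{-r^2/(2\Lambda^2)}$.

\begin{lemma}\label{gauss}
If $\Phi$ is $\Lambda$-Lipschitz on $\cE$, then for all $r>0$,
\begin{align}\label{conc}
\P(|\Phi-\E\Phi|\geq r)\leq2e^{-Nr^2/(c\Lambda^2)}.
\end{align}
Moreover, $\sup_N\E\|\omega\|^k<\infty$ for every $k$, and the modulus $w_N(\eta)=\sup_{|t-t'|\leq\eta}|W(t)-W(t')|$ satisfies $\sup_N\E w_N(\eta)\to0$ as $\eta\to0$.
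\end{lemma}

\begin{proof}
A multiset of $p$ indices with multiplicities $(l_j)$ has $p!/\prod_jl_j!$ orderings. By Cauchy--Schwarz, it follows that for unit vectors $u^i$, the linear function $g\mapsto\cJ_p(u^1,\ldots,u^p)$ has Euclidean norm at most $\sqrt{p!}$. In particular $\|g\|_*\leq c|g|$. Since $|(g,W)|_{\rm CM}^2=N(|g|^2+\int_0^T|\dot W|^2)$, we get $\|\zeta\|\leq cN^{-1/2}|\zeta|_{\rm CM}$, and \eqref{conc} follows.

The unit sphere of $\R^N$ has a $\frac1{2p}$-net with at most $(1+4p)^N$ points. By multilinearity, the supremum of $|\cJ_p|$ is at most twice its maximum over $p$-tuples from this net. That is a maximum of at most $e^{cN}$ absolute values of centered Gaussians of variance at most $p!/N$, so $\E\|g\|_*\leq c$.

Summing over the $2N$ coordinates gives $\E w_N(\eta)^2\leq2\,\E\sup_{|t-t'|\leq\eta}|B_1^1(t)-B_1^1(t')|^2$. The right side does not depend on $N$, is finite, and tends to $0$ with $\eta$ by dominated convergence. Taking $\eta=T$ shows that $\E\|\omega\|\leq c$, and \eqref{conc} with $\Phi=\|\omega\|$ bounds the higher moments.
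\end{proof}

\begin{prop}\label{path}
For every $X(0)\in\R^{2N}$ and $\omega\in\cE$, equation \eqref{ode} has a unique solution on $[0,T]$, and
\begin{align}\label{apriori}
\sup_{t\leq T}|X(t)|\leq c\,\varrho^{1+1/(2\delta)},\qquad \varrho\coloneqq1+|X(0)|+\|\omega\|.
\end{align}
For $|X(0)|\leq r$, the map $\omega\mapsto X$ is Lipschitz from $\{\|\omega\|\leq r\}$ to the supremum norm, with a constant that depends on $r$ but not on $N$.
\end{prop}

\begin{proof}
The gradient $\nabla H_g(y)$ is linear in $g$, and multilinearity gives
\begin{align*}
|\nabla H_g(y)|\leq c\|g\|_*(1+|y|)^{m-1},\qquad \|\nabla^2H_g(y)\|\leq c\|g\|_*(1+|y|)^{m-2}.
\end{align*}
Hence, on sets where $|X|$ and $\|g\|_*$ are bounded, $V$ is bounded and Lipschitz in $(X,g)$, uniformly in $N$. The function $Y=X-W$ solves the ordinary differential equation $Y'=V(Y+W)$, which therefore has a unique local solution.

When $|X|\geq2\varrho$, we have $|W|\leq|X|/2$, so that $|Y|\leq2|X|$ and $|X|^2/2\leq Y\cdot X\leq2|X|^2$. By \eqref{cond} and $m\geq2$, at such times
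\begin{align*}
\tfrac12\big(|Y|^2\big)'=Y\cdot V(X)\leq c\varrho|X|^m-c^{-1}|X|^{m+2\delta}.
\end{align*}
As $|X|\geq|Y|-\varrho$, the norm $|Y|$ decreases whenever it exceeds a sufficiently large multiple of $\varrho^{1+1/(2\delta)}$. Since $|Y(0)|\leq\varrho$, this proves global existence and \eqref{apriori}. The last assertion now follows from \eqref{ode} and Gr\"onwall's lemma.
\end{proof}

Set $M=1+\sqrt{\tr K(0)}+\sup_N\E\|\omega\|$. By \eqref{conc},
\begin{align}\label{tail}
\P(\|\omega\|\geq M)\leq2e^{-N/c}.
\end{align}
We localize to $\Omega=\{\|\omega\|\leq M+1\}$ by means of the $1$-Lipschitz cutoff
\begin{align*}
\theta(\omega)=1\wedge(M+1-\|\omega\|)_+,\qquad\text{and write}\qquad\av{\Phi}=\E[\theta\Phi].
\end{align*}
If $\Phi$ is bounded and Lipschitz on $\Omega$, then $\theta\Phi$ is Lipschitz on all of $\cE$, with constant at most $\sup_\Omega|\Phi|$ plus the Lipschitz constant of $\Phi$.

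\emph{Until the proof of Theorem \ref{thm}, the initial points $X(0)$ are deterministic and satisfy $|X(0)|\leq M$.} Since $|X(0)|^2=\tr K_N(0)$, this bound holds for large $N$ whenever $K_N(0)\to K(0)$.

\begin{cor}\label{self}
Let $U_N$ be an entry of $C_N$ or $\chi_N$. On $\Omega$, each $U_N(s,t)$ is bounded by $c$ and $c$-Lipschitz in $\omega$. The functions $\av{U_N}$ are uniformly bounded and equicontinuous on $[0,T]^2$, and
\begin{align*}
\lim_{N\to\infty}\E\sup_{s,t\leq T}|\theta U_N(s,t)-\av{U_N(s,t)}|=0.
\end{align*}
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{path}. On $\Omega$ the drift in \eqref{ode} is bounded by $c$, so moving $s$ and $t$ by at most $\eta$ changes $U_N(s,t)$ by at most $c(\eta+w_N(\eta))$. With Lemma \ref{gauss}, this gives equicontinuity. By \eqref{conc}, $\E|\theta U_N(s,t)-\av{U_N(s,t)}|\leq cN^{-1/2}$ for each $(s,t)$. Using a grid of mesh $\eta\leq1$, we bound the expected supremum by $c\eta^{-2}N^{-1/2}+c(\eta+\E w_N(\eta))$. Let $N\to\infty$ and then $\eta\to0$.
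\end{proof}

\section{Limiting dynamics by integration by parts}\label{sec3}

This section is devoted to the following proposition.

\begin{prop}\label{limit}
Suppose that $K_N(0)\to K(0)$. Every subsequence has a further subsequence along which $\av{C_N}$ and $\av{\chi_N}$ converge uniformly to continuous functions $C$ and $\chi$ with the following property. There is a function $R$, continuous on $\Pi_T$ and zero elsewhere, such that \eqref{bc} holds and, for all $s,t\in[0,T]$,
\begin{align}
\chi(s,t)&=\int_0^tR(s,u)\,du,\label{int1}\\
C(s,t)&=C(0,t)+\chi(t,s)^\top+\int_0^sD(u,t)\,du,\label{int2}\\
\chi(s,t)&=(s\wedge t)I_2+\int_0^s\Big[L(u)\chi(u,t)+\int_0^u\Sigma(u,v)\chi(v,t)\,dv\Big]du.\label{int3}
\end{align}
\end{prop}

To differentiate the flow, we first replace $f'$ in \eqref{ode} by its local average $\varphi_N(r)=N[f(r+1/N)-f(r)]$, which is $C^1$. Uniformly in $N$, this function satisfies \eqref{cond} and is locally bounded and locally Lipschitz, so Section \ref{sec2} applies to the new equation. Since $\varphi_N-f'=O(1/N)$ on bounded intervals, Gr\"onwall's lemma shows that the replacement changes $X$ by $O(1/N)$ on $\Omega$. It therefore suffices to prove the proposition for the new equation, which we use for the rest of this section.

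Let $\nabla V$ be the Jacobian matrix of the drift. For $(s,u)\in\Pi_T$, let $P(s,u)$ be the $2N\times2N$ propagator of the linearized equation, so that
\begin{align*}
P(u,u)=I_{2N},\qquad\partial_sP(s,u)=\nabla V(X(s))P(s,u),\qquad\partial_uP(s,u)=-P(s,u)\nabla V(X(u)).
\end{align*}
Denote its $N\times N$ blocks by $P^{ab}$, and define
\begin{align*}
R_N^{ab}(s,u)=\frac1N\tr P^{ab}(s,u),\qquad\Sigma_N(s,u)=\xi''(C_N(s,u))\odot R_N(s,u).
\end{align*}
On $\Omega$ we have $\|\nabla V(X(s))\|\leq c$. Hence, on $\Omega$, both $P$ and $R_N$ are bounded by $c$ and $c$-Lipschitz on $\Pi_T$.

The solution of an ordinary differential equation with $C^1$ coefficients is $C^1$ in its parameters, and its derivatives are given by variation of constants. Let $e_i$ be the $i$th basis vector of $\R^N$. Write $\partial_k$ for the derivative in $g_k$, and $\partial_{i,b,t}$ for the derivative in the direction that adds the path $u\mapsto(u\wedge t)e_i$ to $W^b$. Then
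\begin{align}\label{var}
\partial_kX^a(s)=\sum_l\int_0^sP^{al}(s,u)\nabla h_k(X^l(u))\,du,\qquad\partial_{i,b,t}X^a(s)=\int_0^{s\wedge t}P^{ab}(s,u)e_i\,du.
\end{align}
The disorder will enter through the matrices
\begin{align*}
A_N^{ab}(s,t)=\nabla H_g(X^a(s))\cdot X^b(t),\qquad F_N^{ab}(s,t)=\nabla H_g(X^a(s))\cdot W^b(t).
\end{align*}

\begin{lemma}[Integration by parts]\label{ibp}
Uniformly in $s,t\in[0,T]$,
\begin{align}
\av{\chi_N(s,t)}&=\int_0^{s\wedge t}\av{R_N(s,u)}\,du+O(1/N),\label{ibp1}\\
\av{A_N(s,t)}&=\int_0^s\av{\Sigma_N(s,u)C_N(u,t)}\,du+\int_0^t\av{\xi'(C_N(s,u))R_N(t,u)^\top}\,du+O(1/N),\label{ibp2}\\
\av{F_N(s,t)}&=\int_0^s\av{\Sigma_N(s,u)\chi_N(u,t)}\,du+O(1/N).\label{ibp3}
\end{align}
\end{lemma}

\begin{proof}
Let $(Z,\partial)$ be either $(g_k,\partial_k)$ or $(W_i^b(t),\partial_{i,b,t})$. In both cases $\partial$ is the derivative in the direction $N\E[Z\omega]\in\cE$, whose norm is at most $c$. Let $\Phi$ be $C^1$ in that direction, with $|\Phi|\leq c$ and $\partial\Phi$ bounded on $\Omega$. Conditioning on the part of $\omega$ that is independent of $Z$ and integrating by parts in the one-dimensional Gaussian $Z$, we get $\E[Z\theta\Phi]=N^{-1}\E[\partial(\theta\Phi)]$. Almost surely, $\partial\theta$ is bounded by $c$ and vanishes unless $M\leq\|\omega\|\leq M+1$. By \eqref{tail}, therefore,
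\begin{align}\label{stein}
\av{Z\Phi}=\frac1N\av{\partial\Phi}+O(e^{-N/c}).
\end{align}
We shall sum this identity over at most $mN^m$ choices of $Z$, so the errors add up to $O(1/N)$.

Take $Z=W_i^b(t)$ and $\Phi=X_i^a(s)$, and sum over $i$. By \eqref{var}, this gives \eqref{ibp1}.

For the other two identities, we differentiate the second relation in \eqref{cov} once in $y$ and once in $z$, and then once more in $y$ in a direction $v\in\R^N$:
\begin{align}
\sum_k\nabla h_k(z)\nabla h_k(y)^\top&=\xi'(y\cdot z)I_N+\xi''(y\cdot z)\,yz^\top,\label{k1}\\
\sum_k\nabla h_k(z)\big(\nabla^2h_k(y)v\big)^\top&=\xi''(y\cdot z)(z\cdot v)I_N+\big[\xi'''(y\cdot z)(z\cdot v)\,y+\xi''(y\cdot z)\,v\big]z^\top.\label{k2}
\end{align}
In each line the second term has rank at most one. Multiply by an $N\times N$ matrix $Q$ and take normalized traces. Whenever $|y|,|z|,|v|,\|Q\|\leq c$, we obtain
\begin{align}
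\frac1N\sum_k\nabla h_k(y)\cdot Q\nabla h_k(z)&=\xi'(y\cdot z)\frac{\tr Q}{N}+O(1/N),\label{t1}\\
\frac1N\sum_k\big(\nabla^2h_k(y)v\big)\cdot Q\nabla h_k(z)&=\xi''(y\cdot z)\frac{\tr Q}{N}\,(z\cdot v)+O(1/N).\label{t2}
\end{align}

Now let $y=X^a(s)$, and let $v$ be $X^b(t)$ or $W^b(t)$. Then $\nabla H_g(y)\cdot v=\sum_kg_k\Phi_k$, where $\Phi_k=\nabla h_k(y)\cdot v$. By \eqref{k1} with $z=y$, we have $\sum_k\Phi_k^2\leq c$ on $\Omega$. So \eqref{stein} applies and gives
\begin{align*}
\av{\nabla H_g(y)\cdot v}=\Big\langle\frac1N\sum_k\big(\nabla^2h_k(y)v\big)\cdot\partial_ky\Big\rangle+\Big\langle\frac1N\sum_k\nabla h_k(y)\cdot\partial_kv\Big\rangle+O(1/N).
\end{align*}
Insert \eqref{var} in the first term and use \eqref{t2} with $z=X^l(u)$ and $Q=P^{al}(s,u)$. Up to $O(1/N)$, that term equals
\begin{align*}
\sum_l\int_0^s\big\langle\xi''(C_N^{al}(s,u))R_N^{al}(s,u)\,(X^l(u)\cdot v)\big\rangle\,du.
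\end{align*}
If $v=W^b(t)$, then $\partial_kv=0$, and we have proved \eqref{ibp3}. If $v=X^b(t)$, we insert \eqref{var} in the second term and use \eqref{t1} with $z=X^l(u)$ and $Q=P^{bl}(t,u)$. Up to $O(1/N)$, that term equals
\begin{align*}
\sum_l\int_0^t\big\langle\xi'(C_N^{al}(s,u))R_N^{bl}(t,u)\big\rangle\,du,
\end{align*}
which proves \eqref{ibp2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $\av{C_N}\to C$ and $\av{\chi_N}\to\chi$ uniformly on $[0,T]^2$, and $\av{R_N}\to R$ uniformly on $\Pi_T$. Extend $R$ by zero. Since $\E\theta\to1$, the conditions \eqref{bc} pass to the limit, and \eqref{ibp1} gives \eqref{int1}. In particular $\chi(0,t)=0$.

Let $L_N(u)=\alpha\Theta-\varphi_N(\tr K_N(u)/2)I_2$. Taking inner products of \eqref{ode} with $X^b(t)$ and with $W^b(t)$ gives
\begin{align*}
C_N(s,t)&=C_N(0,t)+\chi_N(t,s)^\top+\int_0^s\big[L_N(u)C_N(u,t)+A_N(u,t)\big]du,\\
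\chi_N(s,t)&=\chi_N(0,t)+\big(W^a(s)\cdot W^b(t)\big)_{a,b}+\int_0^s\big[L_N(u)\chi_N(u,t)+F_N(u,t)\big]du.
\end{align*}
Apply $\av{\cdot}$ to both equations and substitute \eqref{ibp2} and \eqref{ibp3}. The Brownian matrix has mean $(s\wedge t)I_2$. By \eqref{tail} and the moment bound in Lemma \ref{gauss}, the cutoff changes this mean by $o(1)$.

Each entry of each integrand is now a finite sum of terms $\av{\Psi_Nr_N}$. Here $r_N$ is either $1$ or a single entry of $R_N$, while $\Psi_N$ is a polynomial in values of $C_N$, $\chi_N$ and $\varphi_N(\tr K_N/2)$. Both factors are bounded by $c$ on $\Omega$. By Corollary \ref{self} and \eqref{tail}, $C_N\to C$ and $\chi_N\to\chi$ in probability. So $\Psi_N$ converges in probability to the corresponding deterministic expression $\Psi$, and
\begin{align*}
|\av{\Psi_Nr_N}-\Psi\av{r_N}|\leq c\av{|\Psi_N-\Psi|}\longrightarrow0.
\end{align*}
Since $\av{R_N}\to R$, dominated convergence in the time integrals yields \eqref{int2} and \eqref{int3}.
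\end{proof}

\section{Differentiability and uniqueness of the limit}\label{sec4}

\begin{lemma}[Differentiability]\label{diff}
The functions $(C,R,K)$ of Proposition \ref{limit} satisfy \eqref{eqC}--\eqref{eqR}.
\end{lemma}

\begin{proof}
Note that $D$ is continuous on $[0,T]^2$. Let $t\leq s$. By \eqref{int1} we have $\chi(t,s)=\chi(t,t)$, so \eqref{int2} gives
\begin{align*}
C(s,t)-K(t)=\int_t^sD(u,t)\,du.
\end{align*}
This is \eqref{eqC}. Using \eqref{int2} with second argument $s$, together with \eqref{int1}, we also get
\begin{align*}
K(s)-C(t,s)=\int_t^s\big[R(s,u)^\top+D(u,s)\big]du.
\end{align*}
Add the transpose of the first display to the second, divide by $s-t$, and let $s-t\to0$. As $R$ is continuous on $\Pi_T$ and equals $I_2$ on the diagonal, this gives \eqref{eqK}.

Finally, substitute \eqref{int1} in \eqref{int3}. By Fubini's theorem, for all $t\leq s$,
\begin{align*}
\int_0^t\Big\{R(s,r)-I_2-\int_r^s\Big[L(u)R(u,r)+\int_r^u\Sigma(u,v)R(v,r)\,dv\Big]du\Big\}\,dr=0.
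\end{align*}
The expression in braces is continuous in $r\in[0,s]$, so it vanishes identically. This is the integrated form of \eqref{eqR}.
\end{proof}

\begin{prop}[Uniqueness]\label{uniq}
The system \eqref{eqC}--\eqref{bc} has at most one solution.
\end{prop}

\begin{proof}
Given two solutions, let
\begin{align*}
\epsilon(\tau)=\sup_{0\leq t\leq s\leq\tau}\big(\|C(s,t)-\wt C(s,t)\|+\|R(s,t)-\wt R(s,t)\|\big).
\end{align*}
By symmetry, $\epsilon(\tau)$ bounds $\|C-\wt C\|$ on all of $[0,\tau]^2$. At a point $(s,t)\in\Pi_T$, the right sides of \eqref{eqC}--\eqref{eqR} involve only times up to $s$. Both solutions are bounded and $f',\xi',\xi''$ are locally Lipschitz. Hence these right sides differ between the two solutions by at most $\Lambda\epsilon(s)$, for some finite $\Lambda$.

Integrate \eqref{eqK} from $0$ to $t$, and then \eqref{eqC} and \eqref{eqR} from $t$ to $s$. The initial values in \eqref{bc} agree, so $\epsilon(\tau)\leq2\Lambda\int_0^\tau\epsilon(s)\,ds$. Gr\"onwall's lemma gives $\epsilon\equiv0$.
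\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
First take any deterministic sequence of initial points with $K_N(0)\to K(0)$. By Assumption \ref{ass1}, almost every realization of the initial points is such a sequence. Proposition \ref{limit} and Lemma \ref{diff} show that \eqref{eqC}--\eqref{bc} has a solution, and Proposition \ref{uniq} shows that it is unique. Thus all the subsequential limits coincide, and $\av{C_N}\to C$ and $\av{\chi_N}\to\chi$ uniformly along the full sequence. Corollary \ref{self} and \eqref{tail} then give $\av{\Delta_N}\to0$.

Now let the initial points be random, and let $\overline\Delta_N$ be the average of $\theta\Delta_N$ over $\omega$ with $X(0)$ held fixed. By the previous paragraph, $\overline\Delta_N\to0$ almost surely. When $|X(0)|\leq M$, Corollary \ref{self} shows that $\Delta_N$ is bounded by $c$ and $c$-Lipschitz on $\Omega$, so $\theta\Delta_N$ is $c$-Lipschitz on $\cE$. Since $X(0)$ is independent of $\omega$, \eqref{conc} yields, for every $\varepsilon>0$,
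\begin{align*}
\P\big(|X(0)|\leq M,\ \theta\Delta_N\geq\overline\Delta_N+\varepsilon\big)\leq2e^{-N\varepsilon^2/c}.
\end{align*}
Almost surely, for all large $N$, we have $|X(0)|\leq M$ by Assumption \ref{ass1} and $\theta=1$ by \eqref{tail}. The Borel--Cantelli lemma therefore gives $\Delta_N\to0$ almost surely.

By \eqref{apriori}, $\Delta_N\leq c(1+|X(0)|+\|\omega\|)^{2+1/\delta}$. Under Assumption \ref{ass2}, Lemma \ref{gauss} shows that every moment of this bound is bounded uniformly in $N$. Hence $(\Delta_N^q)_N$ is uniformly integrable for every $q$, and $\Delta_N\to0$ in $L^q$.
\end{proof}

\begin{remark}
The proof uses neither the antisymmetry of $\Theta$ nor the fact that there are two copies. It applies to $n$ copies coupled through any real $n\times n$ matrix, with $|x|^2/(nN)$ as the argument of $f'$. The case $n=1$, $\Theta=0$ gives the main theorem of \cite{BDG2}.
\end{remark}

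\end{document}
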